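# The sharp light cone of a strongly interacting bosonic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which velocity limits the spreading of correlations in a quenched Mott insulator? The front observed in one-dimensional optical lattices is attributed to doublon–holon pairs, whose maximal relative velocity, $6J$ at strong coupling, has been read as a Lieb–Robinson bound. Rigorous estimates lie two orders of magnitude higher. Here we determine the strong-coupling speed limit of the Bose–Hubbard chain, without truncating the site occupancy. For every $v>8J$ and large enough interaction, correlations generated from the unit-filled state are exponentially small outside the cone $d=vt$, uniformly in time, system size and interaction strength. No velocity below $8J$ has this property, because collisions between pairs create correlations ahead of the doublon–holon front. The upper bound follows from a Lieb–Robinson inequality at nonzero energy density whose velocity tends to that of a single doublon.

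---

The theorem of Lieb and Robinson [1] guarantees a finite propagation velocity in spin systems, but the velocity it provides is usually far above the observed one. For free particles, bounds in terms of group velocities are available [2]. In an interacting system at nonzero energy density, the number of collisions grows without limit, and it is not evident that the quasiparticle dispersion constrains the dynamics at late times. Commutator bounds adapted to low energies were singled out as an open problem in Ref. [3].

The Bose–Hubbard chain poses this question in a concrete form. Cheneau *et al.* [4] observed a ballistic correlation front after a quench of a Mott insulator. Their model of free doublons (doubly occupied sites) and holons (empty sites), developed further in Ref. [5], gives a maximal velocity $v_{\max}\approx6J[1-16J^2/(9U^2)]$, which they interpreted as a Lieb–Robinson bound. Rigorous bounds for this Hamiltonian first concerned propagation through empty regions [6,7]. At finite density, cones that are linear in one dimension up to logarithms were obtained in Refs. [8–10]. Yin and Lucas [11] proved a strictly linear cone, with velocity $(496+384\bar n)J$ for an infinite-temperature ensemble of filling $\bar n$, and with a finite velocity for individual finite-density states of a chain. These results hold at any interaction strength, but they do not identify the velocity.

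We consider an open chain of $L$ sites, with $\hbar=a_{\rm lat}=1$ and

$$
H=-J\sum_j\big(a_j^\dagger a_{j+1}+\text{h.c.}\big)+UD,\qquad D=\frac12\sum_j(n_j-1)^2 . \tag{1}
$$

The occupancies are unrestricted. The initial state $|\Psi_0\rangle$ has one atom on each site, and $\langle\cdot\rangle_t$ is the expectation value at time $t\ge0$. Below, $C$, $\ell_0$ and $q$ are sufficiently large absolute constants, which may differ between statements.

Our first result bounds the correlations at all times. *Let $0<\eta\le1$ and $U/J\ge(2/\eta)^q$. Let $A$ and $B$ be bounded operators on two intervals a distance $d$ apart, each containing at most $2d$ sites. Then, for every $L$ and $t$,*

$$
\big|\langle AB\rangle_t-\langle A\rangle_t\langle B\rangle_t\big|\le M\,\|A\|\|B\|\,e^{-d/\xi}\qquad\text{if } d\ge(8+\eta)Jt, \tag{2}
$$

*where $M,\xi\le(2/\eta)^q$ depend only on $\eta$.* The velocity thus exceeds $8J$ by at most a positive power of $J/U$. The bound applies in particular to the parity correlations $C_d(t)$ of Ref. [4]. It remains valid long after perturbation theory in $J/U$ has broken down.

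Equation (2) follows from a statement about all states of low energy density. *Let $\ell\ge\ell_0$ be an integer and $U/J\ge\ell^q$. Let $B$ act on the two sites of a bond, and let $O$ act trivially on the $r$ nearest sites on each side of that bond. Assume that both are bounded and conserve the atom number. If $P_E$ projects onto $H\le E$, then*

$$
\big\|P_E[O(t),B]P_E\big\|\le C\|O\|\|B\|\exp\!\Big[-\frac{r-(4+\ell^{-1/2})Jt}{2\ell}+\frac{CL}{\ell^2}+\frac{2\ell E}{U}\Big]. \tag{3}
$$

For extensive energies $E\le UL/\ell^3$, the last two terms displace the cone by only $O(L/\ell)$ sites. At distances comparable to $L$, the speed limit therefore tends to $4J$, the largest group velocity of a doublon.

To prove Eq. (3), we evolve $Oe^{-\beta H}$ in place of $O$, with $\beta U$ large and $\beta J$ small. The weight $e^{-\beta H}$ is exactly stationary, and locally it is close to the projector onto unit filling. Up to off-resonant processes, a unit-filled region can be invaded only at the speed of a doublon, whatever lies outside it. We establish this for one finite time step, in a form that can be iterated indefinitely.

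The idea of using a stationary weight, and removing it at an exponential cost, comes from Ref. [11], where the weight depends only on the atom number. With the energy weight, the cost per site is small enough to retain the sharp velocity. We also use weighted number operators in the spirit of Refs. [6,7,10], an iterated Duhamel formula as in path expansions [10], a standard cluster decomposition, and the Combes–Thomas [12] and Schrieffer–Wolff [13] methods.

One might expect that $8J$ in Eq. (2) could be lowered to $6J$. It cannot. Fix an interval $\mathcal I=[w/2,w/2+\delta]$ with $4+2\sqrt3<w<w+2\delta<8$, and take the chain $|j|\le15Jt$. Call a site with $n_j\ne1$ a defect. Let $B$ project onto the configurations whose rightmost defect is a doublon at some $j\in Jt\,\mathcal I$, with $n_{j-1}=1$, and let $A$ be its mirror image. *For $U/J=(Jt)^q$ and $Jt\to\infty$,*

$$
\frac{\langle AB\rangle_t-\langle A\rangle_t\langle B\rangle_t}{4(J/U)^4(Jt)^2}\longrightarrow-\int_{\mathcal I}\!dz\int_{\mathcal I}\!dz'\;\mathrm{Prob}\big[4\sin k+4\sin k'>z+z'\big]<0, \tag{4}
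$$

*where $k$ and $k'$ are independent, with density $(2/\pi)\sin^2k$ on $(0,\pi)$.*

These observables are admissible in Eq. (2), and their distance is $d=wJt+O(1)$. Their correlation is only algebraically small in $d$, and $w$ can be arbitrarily close to 8. Hence no bound of the form (2), with constants uniform in large $U/J$, holds for a velocity below $8J$. In particular, $v_{\max}$ does not provide one.

The mechanism is simple. The product $\langle A\rangle_t\langle B\rangle_t$ includes histories in which the left-moving doublon is created to the right of the right-moving one. Doublons and holons cannot pass each other at strong coupling, so these histories are missing from $\langle AB\rangle_t$. The free model of Refs. [4,5] drops the doublon–holon exclusion responsible for this effect.

In conclusion, the strong-coupling light cone of the unit-filled Bose–Hubbard chain has velocity $8J$, and the observed doublon–holon front lies strictly inside it. Three limitations remain. Our threshold on $U/J$ is not optimised and does not reach the values 5 to 9 of the experiment. Optimality is shown at times growing as a power of $U/J$, and not for $t\to\infty$ at fixed $U/J$. Finally, we have not determined whether the two-point parity correlation itself reaches the edge of the cone.

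## Appendix

### Conventions

We set $J=1$ and prove Eqs. (2) and (3) for arbitrary bond couplings $J_b\in[0,1]$. Thus $H=UD+T$, with $T=\sum_bJ_bh_b$ and $h_b=-(a_x^\dagger a_y+\text{h.c.})$ for $b=(x,y)$. We write $H_\Lambda$ for the terms supported in $\Lambda$, and $\alpha_s(X)=e^{iHs}Xe^{-iHs}$. All operators conserve the atom number $N$, so identities can be read in finite-dimensional sectors.

We use two elementary facts throughout. First, $e^{i\theta}a_x^\dagger a_y+\text{h.c.}\le n_x+n_y$. Second, if $\dot\phi=X(s)\phi$, the growth rate of $\ln\|\phi\|$ is at most the top of the spectrum of $\mathrm{Re}\,X=(X+X^\dagger)/2$.

For Eq. (3), label the sites $\pm1,\pm2,\dots$ outwards from the bond carrying $B$. The sites $\pm m$ form layer $m$. Let $I_m$ consist of the layers $1,\dots,m$, and be empty for $m\le0$. After adding uncoupled sites, we may assume that the chain is $I_L$ and that $r\le L$. Put

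$$
\kappa=\ell^{-2},\qquad\beta=\frac\ell U,\qquad\tau=\frac{\ell}{4+\ell^{-1/2}},\qquad W_m=e^{-\beta H_{I_m}},\qquad W=W_L .
$$

The added sites only multiply $W$ by a commuting tensor factor of norm one.

The symbol $\nu$ denotes any quantity bounded by $C\ell^C(U^{-1/10}+e^{-\ell^{1/4}/C})$. Finitely many such bounds occur, and we choose $q$ and $\ell_0$ so that each is below $1/\ell$.

### Splitting the weight

Multiply the couplings by complex numbers $\zeta$ of modulus at most $\rho=\kappa/\beta=U/\ell^3$. On any set $\Lambda$, the real part of $4\kappa N-\beta H_\Lambda(\zeta)$ is at most $6\kappa N-\ell D$. Since $N\le|\Lambda|+2D$,

$$
\big\|e^{4\kappa N}e^{-\beta H_\Lambda(\zeta)}\big\|\le e^{6\kappa|\Lambda|}. \tag{5}
$$

Let $\zeta_i$ multiply the two bonds between layers $i$ and $i+1$, and define $\Delta_if=f|_{\zeta_i=1}-f|_{\zeta_i=0}$. If $f$ is analytic and bounded by one on the polydisc of radius $\rho$, Cauchy's estimates bound any $j$ distinct differences of $f$ by $\epsilon^j$. Here $\epsilon=\sum_{n\ge1}\rho^{-n}=1/(\rho-1)\le\nu$.

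Setting $\zeta_i=0$ splits off the factor $W_i$. Use $f|_{\zeta_i=1}=f|_{\zeta_i=0}+\Delta_if$ for $i=m,m-1,\dots,1$, each time on the difference term. For $0\le m\le r$ this gives

$$
W_r=\sum_{j=0}^m\omega_j\otimes W_{m-j},\qquad\|e^{4\kappa N}\omega_j\|\le\epsilon^je^{12\kappa(r-m+j)}. \tag{6}
$$

The operator $\omega_j$ acts on $I_r\setminus I_{m-j}$ and involves only the couplings inside that set.

Let $P$ project onto unit filling of the shell $I_r\setminus I_m$. If $r-m\le\ell$, then

$$
\|e^{4\kappa N}(\omega_0-P)\|\le\nu. \tag{7}
$$

Indeed, scaling all couplings in the shell by a single $\zeta$ replaces $\omega_0$ by $e^{-\ell D}$, with weighted error $C\epsilon$. Outside the range of $P$ we have $D\ge1/2$, so that $e^{4\kappa N-\ell D}\le Ce^{-\ell/2}$ there.

### Invasion of a unit-filled shell

To control the unbounded hopping, define

$$
G_m=\exp\Big[\kappa\sum_{|x|>m}e^{-(|x|-m)/\ell}n_x\Big]\quad(m\ge1),\qquad G_m=1\quad(m\le0).
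$$

Let $r'=r-\ell\ge3$ and $G=G_{r'}$. Let $P$ project onto unit filling of $I_r\setminus I_{r'}$, and let $H_{\rm out}$ be the Hamiltonian of the complement of $I_{r'}$. Put $\Gamma(s)=e^{iH_{\rm out}s}(G_r^{-1}\otimes P)$, and let $Q_x$ project onto $n_x\ne1$. We claim that, for $0\le s\le\tau$ and $|x|=r'+1$,

$$
\|G^{5/4}\Gamma(s)\|\le e^{6/\ell},\qquad\|G^{9/8}Q_x\Gamma(s)\|\le\nu. \tag{8}
$$

Let $\phi(s)$ be the image of a unit vector under $\Gamma(s)$. For the first bound, use the weight $\exp\sum_x\gamma_xn_x$ with

$$
\gamma_x(s)=\kappa\exp\big[1-3s/\ell-(|x|-r')/\ell\big].
$$

After conjugation with this weight, a bond contributes at most $\sinh|\gamma_x-\gamma_y|\,(n_x+n_y)$ to the real part of $iH_{\rm out}$. For either end $x$ we have $\sinh|\gamma_x-\gamma_y|\le3\gamma_x/(2\ell)$. Each site has at most two bonds and $\dot\gamma_x=-3\gamma_x/\ell$, so the weighted norm of $\phi(s)$ does not increase. It is initially at most $e^{2e\kappa\ell}\le e^{6/\ell}$. For $s\le\tau<\ell/4$ the weight dominates $G^{5/4}$, because $e^{1/4}>5/4$.

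For the second bound, take $x=r'+1$; the other side is identical. A hop from $y$ to $y'$ changes $D$ by the integer $n_{y'}-n_y+1$. Call it resonant if this integer vanishes, in which case it exchanges the two occupancies. Let $V$ be the sum of the nonresonant hops on the $\ell$ or fewer bonds of $H_{\rm out}$ that touch the right half of the shell, and put $H'=H_{\rm out}-V$.

Dividing each matrix element of $V$ by the change of $UD$ gives an operator $\tilde S$ with $[UD,\tilde S]=V$. Therefore

$$
(1+\tilde S)H_{\rm out}-H'(1+\tilde S)=[\tilde S,T_{\rm out}]+V\tilde S .
$$

Both $\tilde S$ and the right-hand side consist of $O(\ell^2)$ products of at most two hops, with coefficients at most $1/U$. They act within the $\ell+2$ layers next to $I_{r'}$, whose atom number satisfies $(1+N_{\rm loc})^2\le C\kappa^{-2}G$. Integrating the derivative of $e^{-iH's}(1+\tilde S)\phi(s)$ and using the first bound gives

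$$
\|\phi(s)-e^{iH's}\phi(0)\|\le C\ell^C/U. \tag{9}
$$

Let $\Xi\in\{0,\dots,\ell\}$ be the depth of the innermost defect in the right half of the shell, with $\Xi=0$ if there is none. The operator $H'$ changes $\Xi$ by at most one. An increase moves that defect resonantly onto a singly occupied site. The defect is then a doublon or a holon, and the amplitude is at most 2. This move is injective on configurations, so the part of $H'$ that raises $\Xi$ has norm at most 2. Hence $\mathrm{Re}(ie^{\theta\Xi}H'e^{-\theta\Xi})\le4\sinh\theta$ for $\theta>0$, and

$$
\|e^{\theta\Xi}e^{iH's}e^{-\theta\Xi}\|\le e^{4|s|\sinh\theta}. \tag{10}
$$

Initially $\Xi=0$, while $Q_x$ projects onto $\Xi=\ell$. For $\theta=\ell^{-1/4}$ we have $4\sinh\theta\le\theta(4+\tfrac34\ell^{-1/2})$, and so

$$
\|Q_xe^{iH's}\phi(0)\|\le e^{-\theta\ell+4\tau\sinh\theta}\le e^{-\tau\ell^{-3/4}/4}.
$$

Combine this with Eq. (9) and Hölder's inequality, $\|G^{9/8}Q_x\phi\|\le\|Q_x\phi\|^{1/10}\|G^{5/4}\phi\|^{9/10}$. This proves Eq. (8).

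### One time step

We say that $X$ has an expansion of *radius* $m$ and *cost* $c$ if

$$
X=\sum_{j\ge0}\chi_j\otimes W_{m-j},\qquad\sum_{j\ge0}e^{j/\ell}\,\|G_{m-j}\chi_jG_{m-j}\|\le c, \tag{11}
$$

where $\chi_j$ acts outside $I_{m-j}$. The radius can be increased by $n$ at the price of a factor $e^{n/\ell}$ in the cost. In all expansions constructed below, the coefficient of $W_m$ is independent of the couplings inside $I_m$.

We show the following. *If $X$ has radius $m$ and cost $c$, then for $0\le s\le\tau$ the operator $\alpha_s(X)$ has radius $m-\ell$ and cost $e^{C/\ell}c$.*

Consider one term $X=\chi\otimes W_r$ with $\|G_r\chi G_r\|=1$. If $r\le\ell+2$, assign all of $\alpha_s(X)$ to the index $\min(0,r-\ell)$. By Eq. (5), the cost is at most $e^{C/\ell}$.

Otherwise, use the notation of the previous section. Write $H=H_0+h$, where $h=\sum_bJ_bh_b$ runs over the two bonds leaving $I_{r'}$, and $H_0=UD+T'$. Define

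$$
Y_0(s)=\chi(s)\otimes W_{r'},\qquad\chi(s)=\Gamma(s)\,G_r\chi G_r\,\Gamma(s)^\dagger .
$$

Then $\chi(0)=\chi\otimes P$. Since $W_{r'}$ is stationary under $H_0$, we also have $\dot Y_0=i[H_0,Y_0]$.

We next account for pair creation across the cut. Let $\Pi_b$ project onto unit filling of both ends of $b$, and put

$$
S=\frac1U\sum_bJ_bh_b\Pi_b,\qquad Y=Y_0-SY_0-Y_0S^\dagger .
$$

Pair creation raises $D$ by one, so $[UD,S]=\sum_bJ_bh_b\Pi_b$. The residual $R=i[H,Y]-\dot Y$ is therefore given by

$$
\begin{aligned}
-iR={}&\sum_bJ_b\big[h_b(1-\Pi_b)Y_0-Y_0(1-\Pi_b)h_b\big]\\
&-[T',S]Y_0-Y_0[T',S^\dagger]-[h,SY_0+Y_0S^\dagger].
\end{aligned} \tag{12}
$$

This is a bounded number of terms $FY_0F'$. Each of $F$ and $F'$ contains at most two hops and acts on the layers $r'-1,\dots,r'+2$. Split $W_{r'}$ by Eq. (6), with $m=r'-2$. The coefficient of $W_{r'-2-j}$ is then $F(\chi(s)\otimes\omega_j)F'$.

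The weight $G_{r'-2-j}$ is at most $\mathcal G=G\otimes e^{\kappa N}$. A hop changes $\ln\mathcal G$ by at most $\kappa$, and each atom in the four layers contributes at least $\kappa/2$ to it. Hence $\|\mathcal GF\mathcal G^{-9/8}\|\le C\kappa^{-2}$, and likewise for $F'^\dagger$. The weighted norm of the coefficient is thus at most

$$
C\ell^C\,\|G^{9/8}\chi(s)G^{9/8}\|\,\|e^{4\kappa N}\omega_j\|. \tag{13}
$$

The terms in the second line of Eq. (12) carry an additional factor $1/U$. By Eqs. (6) and (8), they have cost $\nu$ at radius $r'$. The same holds for $SY_0$ and $Y_0S^\dagger$.

In the first line, write $1-\Pi_b=Q_x+(1-Q_x)Q_y$, where $x$ is the outer end of $b$ and $y$ the inner end. Absorb $Q_x$ into $\chi(s)$ and $Q_y$ into $\omega_j$ in Eq. (13). The $Q_x$ terms have cost $\nu$ by the second bound in Eq. (8). The $Q_y$ terms have cost $\nu$ by Eq. (7) for $j=0$, and by Eq. (6) for $j\ge1$.

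It follows that, at radius $r-\ell$, the operator $R(s)$ has cost $\nu$ and $Y(s)$ has cost $e^{12/\ell}+\nu$. The initial mismatch is

$$
Z=X-Y(0)=\chi\otimes(W_r-P\otimes W_{r'})+SY_0(0)+Y_0(0)S^\dagger .
$$

It also has cost $\nu$, by Eqs. (6) and (7) and the inequality $G_m\le G_r\otimes e^{\kappa N}$ for $m\le r$. Duhamel's formula reads

$$
\alpha_s(X)=Y(s)+\alpha_s(Z)+\int_0^s\alpha_{s-s'}\big(R(s')\big)\,ds'. \tag{14}
$$

Regard $Z$ and $R$ as having radius $r$, which multiplies their cost by $e$. Apply Eq. (14) to each term of their expansions, and repeat. Each round multiplies the cost of the remainder by at most $(1+\tau)\nu\le1/\ell$. The remainder thus tends to zero in operator norm, by Eq. (5). The extracted terms have radius $r-\ell$ and total cost at most $e^{C/\ell}/(1-1/\ell)$. Summing over the terms of Eq. (11) proves the claim.

### Commutator bound

Take $\|O\|=\|B\|=1$ and consider

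$$
f=W[O(t),B]W=\alpha_t(WO)\,BW-WB\,\alpha_t(OW).
$$

Let $n=\lceil t/\tau\rceil$ and $r_1=r-n\ell$, so that $r_1\ge r-(4+\ell^{-1/2})t-\ell$. We show that

$$
\|f\|\le Ce^{C\kappa L-r_1/(2\ell)}. \tag{15}
$$

For $r_1\le0$ this follows from Eq. (5), so assume $r_1>0$. By Eq. (6), both $OW$ and $WO$ have radius $r$ and cost $2e^{12\kappa L}$. After $n$ time steps they have radius $r_1$ and cost $2e^{C\kappa L}$, since $n/\ell\le\kappa L$.

Put $g=\lceil r_1/(4\ell)\rceil$ and introduce $\zeta_1,\dots,\zeta_g\in\{0,1\}$, both in the weight and in the dynamics. If any $\zeta_i$ vanishes, then $O(t)$ commutes with $B$. Consequently $f=\Delta_1\cdots\Delta_gf(\zeta)$. Insert the expansions, which hold for each of the $2^g$ choices of $\zeta$.

For each choice, the terms containing $W_m$ with $m\le g$ have total norm at most $Ce^{C\kappa L-(r_1-g)/\ell}$. In the terms with $m>g$, the coefficients do not depend on $\zeta$. The remaining factors $W_m(\zeta)$ and $W(\zeta)$ are analytic and obey Eq. (5), so the $g$ differences yield a factor $\epsilon^g$. Therefore

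$$
\|f\|\le Ce^{C\kappa L}\big(2^ge^{-(r_1-g)/\ell}+\epsilon^g\big).
$$

Since $2e^{1/\ell}\le e$ and $\epsilon\le e^{-2}$, this gives Eq. (15). Multiplying on both sides by $P_Ee^{\beta H}$, whose norm is at most $e^{\ell E/U}$, proves Eq. (3).

### Correlations after the quench

We first bound the energy distribution of $|\Psi_0\rangle$. Number the sites from 1 to $L$ and work in the sector $N=L$. Put $e_x=\sum_{y\le x}(n_y-1)$ and $\Phi=\sum_x|e_x|$, so that $e_0=e_L=0$.

The increments of $e_x|e_x|$ sum to zero. A site with $n_x\ge1$ contributes at least $(n_x-1)^2/2$. An empty site contributes $-(|e_x|+|e_{x-1}|)\le-1$, and these negative contributions total at most $2\Phi$ in modulus. Hence $2D\le4\Phi+2\Phi$, that is, $D\le3\Phi$.

Every hop changes $\Phi$ by $\pm1$, so $\mathrm{Re}(e^{\theta\Phi}Te^{-\theta\Phi})=T\cosh\theta\le2L\cosh\theta$. For $0\le s\le1/(3U)$, the norm of $e^{(1-3Us)\Phi}e^{sH}|\Psi_0\rangle$ therefore grows at a rate of at most $2L\cosh1$. It follows that $\|e^{H/(3U)}\Psi_0\|\le e^{2L/U}$, and thus

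$$
\|(1-P_E)\Psi_0\|\le e^{-L/(4\ell^3)}\qquad\text{for }E=UL/\ell^3. \tag{16}
$$

Now normalise $A$ and $B$, and let $O$ be $A$, $B$ or $AB$. Averaging $O$ over the rotations $e^{i\theta N}$ makes it number conserving. This preserves its expectation values and enlarges neither its support nor its norm.

Suppose that $O$ acts trivially on the $r$ nearest sites on each side of a bond $b$, where $r\le L\le20r$. Then

$$
\frac{\partial\langle O\rangle_t}{\partial J_b}=i\int_0^t\big\langle[h_b,O(t-s)]\big\rangle_s\,ds .
$$

We may restrict $h_b$ to $n_x+n_y\le L$, where its norm is at most $L$. Insert $P_E$ on both sides and use Eqs. (3) and (16). Switching off the bond then changes $\langle O\rangle_t$ by at most

$$
Cr^2e^{-r/(4\ell^3)},\qquad\text{provided }(4+\ell^{-1/2})\,t\le(1-C/\ell)\,r. \tag{17}
$$

We may assume $d\ge\ell$, since smaller distances are covered by the constant $M$. Choose $\ell=\lceil C\eta^{-2}\rceil$. If $d\ge(8+\eta)t$, the condition in Eq. (17) holds for every $r\ge d/2-1$.

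The two supports lie in an interval of at most $5d$ sites. Remove end sites of the chain one at a time, always the one farthest from this interval, until none is farther than $d$. A removal at distance $m$ has $r=m-1$ and $L\le7m$, and each $m$ occurs at most twice. Finally, cut the bond midway between the supports, for which $r=\lfloor(d-1)/2\rfloor$ and $L\le7d$.

The initial state is a product, so the connected correlation now vanishes. The errors (17) sum to at most $C\ell^9e^{-d/(20\ell^3)}$. This proves Eq. (2).

### Reduction to two pairs

We turn to Eq. (4), with all $J_b=1$ and $U=t^q$. Write $T=\sum_mT_m$, where $T_m$ changes $D$ by $m$. In the sector $N=L$ we have $\|T\|\le2L=O(t)$.

Three Schrieffer–Wolff rotations [13] give a unitary $\mathcal U$ such that $\mathcal UH\mathcal U^\dagger=H_{\rm eff}+O(t^C/U^3)$. Here $H_{\rm eff}=UD+T_0+O(t^C/U)$ commutes with $D$, and

$$
\mathcal U=1+\frac{S_1}U+\frac{S_1^2/2+S_2}{U^2}+O(t^C/U^3),\qquad S_1=\sum_{m\ne0}\frac{T_m}m .
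$$

The operator $S_2$ is a sum of commutators of hops. Its terms act on at most three sites and cannot create four defects from $|\Psi_0\rangle$.

Expand $\mathcal U^\dagger e^{-iH_{\rm eff}t}\mathcal U|\Psi_0\rangle$ to second order in the rotations. The projector $AB$ requires two doublons whose neighbours are all singly occupied. A state with $D=1$ has one doublon, and a single hop can create a second one only next to a holon. Hence only the second-order part of $\mathcal U|\Psi_0\rangle$ contributes.

The resonant hopping $T_0$ permutes occupancies. On configurations whose defects are doublons and holons, it also preserves their order. Each pair is created with an amplitude of modulus $\sqrt2/U$. Treating $B$ in the same way at first order, we obtain

$$
\langle AB\rangle_t=\frac4{U^4}\big[\|ABe^{-iT_0t}\Psi_2\|^2+o(1)\big],\qquad
\langle A\rangle_t=\langle B\rangle_t=\frac2{U^2}\big[\|Be^{-iT_0t}\Psi_1\|^2+o(1)\big]. \tag{18}
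$$

Here $\Psi_1$ is the sum of all configurations with one adjacent pair of occupancies $(0,2)$. The vector $\Psi_2$ is the sum of all configurations with a pair $(2,0)$ at $j_1$ to the left of a pair $(0,2)$ at $j_2$.

Under $T_0$, doublons and holons are impenetrable particles with dispersions $-4\cos k$ and $-2\cos p$. Equation (10) applies to the position of each of them. Up to exponentially small errors, pairs starting at $|j|>9t$ cannot reach the detection windows, and the other pairs cannot reach the ends of the chain. We keep only the latter and work on $\mathbb Z$.

### Collisions and the limiting correlation

For a doublon and a holon of total momentum $K=k+p$, the energy is $-2|2+e^{iK}|\cos(k-\varphi)$, where $\varphi=\arg(2+e^{iK})\in[-\pi/6,\pi/6]$. Let $\mathcal R$ be the unitary substitution $k\to k'=2\varphi-k$ at fixed $K$. It commutes with the free evolution and reverses the relative coordinate. For any free solution $f$, the solution $(1-\mathcal R)f$ vanishes at coinciding positions, and so solves the hard-core problem.

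We need one kinematic fact. *If a right-moving holon catches up with a right-moving doublon, both keep moving to the right, and the doublon leaves with a speed below $2\sqrt3$.*

To see this, note that $k,p\in(0,\pi)$ and $\sin p>2\sin k$. By the symmetry $(k,p)\to(\pi-k,\pi-p)$, we may assume $k<\pi/6$. The angle $\vartheta=\varphi-k=\arg(2e^{-ik}+e^{ip})$ then lies in $(0,\pi/6)$. Moreover, $\sin(\vartheta-p/2)$ has the sign of $\sin(p/2)-2\sin(k+p/2)$, which is negative. Thus $\vartheta<p/2$. The outgoing momenta satisfy $p'=p-2\vartheta\in(0,\pi)$ and $k'=k+2\vartheta=2\varphi-k\in(0,\pi/3)$, as claimed.

We now approximate the initial state, whose norm is $O(t)$. Replace the indicator of $-9<j_1/t<j_2/t<9$ by a smooth function $\Theta(j_1/t,j_2/t)$ with compact support in that region. The right pair is the restriction of $(1-\mathcal R)e^{-iKj_2-ik}$ to its physical ordering. The sum over $j_2$ concentrates $K$ within $O(1/t)$ of zero, where the amplitude is $-2i\sin k$.

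We may therefore replace $e^{-ik}$ by $a(k)b(K)$. Here $a\in C_c^\infty(0,\pi)$ approximates $-2i\sin k$ in $L^2(0,\pi)$. The smooth cutoff $b$ equals one near zero, and is narrow enough that the holon always moves to the left. Treat the left pair symmetrically. The norm error divided by $t$ can be made arbitrarily small in the limit $t\to\infty$, and it is preserved by the evolution.

Let $F(s)$ be the free evolution of this superposition without the reflected waves. Denote the doublon and holon coordinates of pair $i$ by $x_i$ and $y_i$. For fixed $j_1,j_2$, the free wave and its reflections are oscillatory integrals with fixed smooth amplitudes and phases of order $t$. By nonstationary phase [14], each is $O(t^{-\infty})$ at distances of order $t$ from its classical trajectories. A reflected trajectory has the opposite relative coordinate to the incident one and meets it at contact. On the physical side, it is therefore the trajectory after the collision.

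Choose $s_0$ to be a fixed fraction of $t$, small enough that the two pairs have not yet met. Until then they evolve separately. At $s_0$, their own reflected waves have left the physical region, so the state is $F(s_0)+O(t^{-\infty})$. For $s_0\le s\le t$, consider

$$
\tilde F(s)=(1-\mathcal R_{x_1y_2})(1-\mathcal R_{y_1x_2})F(s)\qquad\text{on }\ x_1<y_1,y_2<x_2 . \tag{19}
$$

This function solves the free equation and vanishes on the walls $x_1=y_2$ and $y_1=x_2$. At time $s_0$ it agrees with $F$ in this region, up to $O(t^{-\infty})$.

By the kinematic fact and its mirror image, $y_1$ and $x_2$ always move to the right, while $x_1$ and $y_2$ always move to the left. The gaps $y_1-x_1$ and $x_2-y_2$ thus remain of order $t$, and $\tilde F=O(t^{-\infty})$ on the other two walls. Antisymmetrising in $y_1,y_2$ enforces the holon–holon exclusion. By Duhamel's formula, the resulting function on $y_1<y_2$ is the true evolution up to $O(t^{-\infty})$.

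Suppose that $y_1$ has met $x_2$ by time $t$. Then $x_2(t)\le j_1+2\sqrt3\,t$, both on the reflected trajectory and on the continuation of the incident one. Since $x_1(t)\ge j_1-4t$,

$$
x_2(t)-x_1(t)\le(4+2\sqrt3)\,t<wt .
$$

The same holds if $y_2$ has met $x_1$. When both doublons are in the detection windows, the reflected waves are therefore negligible in the physical region. So is the weight of $F$ outside that region or next to its walls.

The exchange term from the antisymmetrisation vanishes, because the two holons have disjoint momentum supports. Up to the errors already made, $\|ABe^{-iT_0t}\Psi_2\|^2$ is thus the weight of $F(t)$ on $-x_1,x_2\in t\,\mathcal I$.

Under the free evolution, $x_i(t)/t$ is $x_i(0)/t$ plus the velocity operator, and these two operators commute up to $O(1/t)$. The joint moments therefore converge to those of

$$
-x_1/t=-j_1/t+4\sin k,\qquad x_2/t=j_2/t+4\sin k' .
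$$

After division by $t^2$, the scaled starting points have density $|\Theta|^2$, and $k$ and $k'$ each have density $|a|^2/(2\pi)$. The limiting measure is compactly supported and absolutely continuous, so the weight of the windows converges as well.

Finally, let $\Theta$ tend to the indicator and $a$ to $-2i\sin k$. With $z=-x_1/t$ and $z'=x_2/t$, the condition $j_1<j_2$ becomes $4\sin k+4\sin k'<z+z'$. Hence

$$
t^{-2}\|ABe^{-iT_0t}\Psi_2\|^2\to\int_{\mathcal I}\!dz\int_{\mathcal I}\!dz'\;\mathrm{Prob}\big[4\sin k+4\sin k'<z+z'\big].
$$

A single pair has no later collision and no ordering constraint, so the same argument gives $t^{-1}\|Be^{-iT_0t}\Psi_1\|^2\to\delta$. Inserting both limits into Eq. (18) proves Eq. (4).
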